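\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,amsthm}
\numberwithin{equation}{section}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\inv}{^{-1}}
\newcommand{\Nloc}{N^{1,p}_{loc}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Tensorization of $p$-weak charts]{An elementary proof of the tensorization of $p$-weak charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eriksson-Bique, Rajala and Soultanis that a product of $p$-weak charts is a $p$-weak chart, including their formula for the local norm, for all $1\le p<\infty$. The proof starts from the definition of a chart and uses only basic properties of modulus and weak upper gradients. Plans, disintegration and density in energy are replaced by Fubini's theorem and an essential infimum.
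\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Cheeger \cite{che99} showed that a doubling metric measure space with a Poincar\'e inequality is covered, up to a null set, by charts in which Lipschitz functions can be differentiated. Eriksson-Bique and Soultanis \cite{ES} found a counterpart that needs neither hypothesis. Their \emph{$p$-weak charts} linearize a function only along $p$-almost every curve, and they cover almost all of any space of finite Hausdorff dimension. Roughly, $(U,\varphi)$ is such a chart if the components of $\varphi$ are linearly independent on $U$, as measured by minimal weak upper gradients, and no larger family of Lipschitz functions is. The chart carries a \emph{local norm}, determined by $|\xi|_x=|D(\xi\cdot\varphi)|(x)$. The definitions are recalled in Section \ref{sec:prelim}.

Eriksson-Bique, Rajala and Soultanis \cite{ERS1} proved that these charts are stable under products, and applied this to the tensorization problem for Sobolev spaces. In this paper we give an elementary and self-contained proof of their theorem on charts.

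\subsection{Statement of main results}

Fix $1\le p<\infty$. By a metric measure space we mean a complete separable metric space with a Radon measure that is finite on balls. The product of two such spaces $(X,d_X,\mu)$ and $(Y,d_Y,\nu)$ carries the measure $\mu\times\nu$ and the distance
\begin{equation}\label{eq:metric}
d((x_1,y_1),(x_2,y_2))=\|(d_X(x_1,x_2),d_Y(y_1,y_2))\|.
\end{equation}
Here $\|\cdot\|$ is a norm on $\R^2$. To ensure the triangle inequality for $d$, we take it to be non-decreasing in each variable on $[0,\infty)^2$; Remark \ref{rmk:monotone} covers other norms. Its \emph{partial dual norm} is
\[
\|(A,B)\|'=\max\{|aA+bB|:\ a,b\ge 0,\ \|(a,b)\|=1\}.
\]

\begin{thm}[{\cite[Theorem 1.1]{ERS1}}]\label{thm:main}
Let $(U,\varphi)$ be an $N$-dimensional $p$-weak chart of $X$ and $(V,\psi)$ an $M$-dimensional $p$-weak chart of $Y$. Then $(U\times V,\varphi\times\psi)$ is a $p$-weak chart of $X\times Y$ of dimension $N+M$. For $\mu\times\nu$-a.e.\ $(x,y)$ its local norm satisfies
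\begin{equation}\label{eq:main}
|(\xi,\zeta)|_{(x,y)}=\|(|\xi|_x,|\zeta|_y)\|'\quad\text{for all }\xi\in\R^N,\ \zeta\in\R^M.
\end{equation}
\end{thm}

The maps $\varphi$ and $\psi$ may be Lipschitz, as in \cite{ES}, or merely in $\Nloc$, as in \cite[Definition 2.8]{ERS1}. A \emph{$p$-weak differentiable structure} is a countable family of $p$-weak charts covering almost all of the space, so the following is immediate.

\begin{cor}
If $X$ and $Y$ have $p$-weak differentiable structures, then so does $X\times Y$.
\end{cor}

\subsection{Method and earlier work}

The main difficulty in Theorem \ref{thm:main} is the lower bound in the identity
\begin{equation}\label{eq:sum}
|D(u\oplus v)|(x,y)=\|(|Du|(x),|Dv|(y))\|',\quad\text{where }(u\oplus v)(x,y)=u(x)+v(y).
\end{equation}
The proof in \cite{ERS1} represents $|Du|$ and $|Dv|$ through disintegrations of plans, which come from plan--modulus duality \cite{ES}, and converts these plans into test plans. A second proof, for $p>1$, is contained in \cite[Theorems 1.5 and 1.6]{ERS2}, where more general functions are treated. It combines curves of nearly maximal derivative with the density in energy of Lipschitz functions. For $p=2$ and the Euclidean norm the lower bound goes back to \cite{AGS}.

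We do not represent the gradients at all. As in \cite[Proposition 4.2]{ERS1}, a curve $\alpha$ in $X$ and a curve $\beta$ in $Y$ span a rectangle in $X\times Y$, and slanted segments in the rectangle give an inequality involving $|(u\circ\alpha)'|$ and $|(v\circ\beta)'|$. The new step is to read this inequality, with $\beta$ frozen, as an upper gradient inequality for $u$ that depends on a parameter. Minimality of $|Du|$ then replaces $|(u\circ\alpha)'|$ by $|Du|$, and a second application replaces $|(v\circ\beta)'|$ by $|Dv|$. This is done in Lemma \ref{lem:parameter} and the proof that follows it.

For maximality we keep the scheme of \cite{ERS1}: differentiate distance functions, then pass to all Lipschitz functions by McShane's formula and Mazur's lemma. We apply McShane's formula with the distance $d_X+d_Y$, so that only functions of the form $u\oplus v$ have to be differentiated. This removes the chain rule and the lemma on diagonal derivatives \cite[Proposition 4.1 and Lemma 4.3]{ERS1}. The seminorms of Lemma \ref{lem:seminorm} and the construction of differentials in Lemma \ref{lem:exist} come from \cite{ES}, following \cite{che99,keith}. We prove directly the little we need about them, so no result of \cite{ES,ERS1,ERS2} is assumed.

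\section{Preliminaries}\label{sec:prelim}

Throughout, $(Z,d,m)$ is a metric measure space. We identify $(\R^n)^*$ with $\R^n$, write $|\cdot|$ for the Euclidean norm, and set $\R^0=\{0\}$. The space $L^p_{loc}$ consists of the functions that are $p$-integrable on balls.

\subsection{Modulus and upper gradients}

A \emph{curve} is a Lipschitz map $\gamma$ from a compact interval to $Z$. Its metric speed is $|\gamma'_t|$, and $\int_\gamma\rho=\int\rho(\gamma_t)|\gamma'_t|\ud t$. A Borel function $g\ge0$ is a \emph{$p$-weak upper gradient} of $u\colon Z\to\R$ if, for $p$-a.e.\ curve $\gamma$, the values of $u$ at the endpoints of $\gamma$ differ by at most $\int_\gamma g$. The space $\Nloc(Z)$ consists of the functions in $L^p_{loc}$ that have such a $g$ in $L^p_{loc}$. We use two standard facts, see \cite[Chapters 5 and 6]{HKST} or \cite[Chapters 1 and 2]{BB}.

\begin{itemize}
\item[(F1)] A property holds for $p$-a.e.\ curve if and only if there is a Borel function $\rho\colon Z\to[0,\infty]$ in $L^p$ (equivalently, in $L^p_{loc}$) such that it holds whenever $\int_\gamma\rho<\infty$. Countably many such properties hold simultaneously for $p$-a.e.\ curve. If $E$ is a Borel null set, the choice $\rho=\infty\cdot\chi_E$ shows that $p$-a.e.\ curve has $|\gamma'_t|=0$ for a.e.\ $t\in\gamma\inv(E)$.
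\item[(F2)] Each $u\in\Nloc(Z)$ has a $p$-weak upper gradient $|Du|$ that is minimal a.e.\ among those in $L^p_{loc}$. We take it to be finite and Borel. For $p$-a.e.\ curve $\gamma$, the function $u\circ\gamma$ is absolutely continuous and
\begin{equation}\label{eq:ug}
|(u\circ\gamma)'_t|\le |Du|(\gamma_t)\,|\gamma'_t|\quad\text{for a.e. }t.
\end{equation}
\end{itemize}

Minimality will be used in the following form.
\begin{itemize}
\item[(M)] Let $u\in\Nloc(Z)$ and let $G\colon Z\to[0,\infty]$ be Borel. If $p$-a.e.\ unit speed curve $\gamma$ satisfies $|(u\circ\gamma)'_t|\le G(\gamma_t)$ for a.e.\ $t$, then $|Du|\le G$ a.e.
\end{itemize}
Indeed, integration along $\gamma$ shows that $\min\{G,|Du|\}\in L^p_{loc}$ is a $p$-weak upper gradient of $u$. In particular, $|D(u+v)|\le|Du|+|Dv|$ and $|D(cu)|=|c||Du|$ a.e., and $|Du|$ is a.e.\ at most the Lipschitz constant $\LIP(u)$.

\subsection{Product spaces}

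The distance \eqref{eq:metric} is comparable to $d_X+d_Y$, and a curve $\gamma=(\alpha,\beta)$ in $X\times Y$ has speed $|\gamma'_t|=\|(|\alpha'_t|,|\beta'_t|)\|$ for a.e.\ $t$. We record one consequence of (F1).
\begin{itemize}
\item[(P)] A property of $p$-a.e.\ curve in $X$ holds for the first component of $p$-a.e.\ curve in $X\times Y$. The same is true for $Y$ and the second component.
\end{itemize}
Indeed, if $\rho\in L^p(\mu)$ is as in (F1), then $\tilde\rho(x,y)=\rho(x)$ is in $L^p_{loc}(\mu\times\nu)$, and $\int_\gamma\tilde\rho<\infty$ implies $\int_\alpha\rho<\infty$.

\subsection{$p$-Weak charts}

\begin{lemma}\label{lem:seminorm}
Let $F\in\Nloc(Z;\R^n)$. There are seminorms $|\cdot|_{F,z}$ on $\R^n$, $z\in Z$, such that $z\mapsto|\xi|_{F,z}$ is a Borel representative of $|D(\xi\cdot F)|$ for each $\xi\in\R^n$. For $p$-a.e.\ curve $\gamma$ and a.e.\ $t$,
\begin{equation}\label{eq:allxi}
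|\xi\cdot(F\circ\gamma)'_t|\le|\xi|_{F,\gamma_t}\,|\gamma'_t|\quad\text{for all }\xi\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
For $z$ outside a Borel null set, $\xi\mapsto|D(\xi\cdot F)|(z)$ is subadditive and absolutely homogeneous on $\Q^n$. It is therefore Lipschitz, and extends to a seminorm on $\R^n$. On the null set take the zero seminorm. The first claim passes from rational to real $\xi$ because
\[
\big||D(\xi\cdot F)|-|D(\tilde\xi\cdot F)|\big|\le|\xi-\tilde\xi|\sum_i|DF_i|\quad\text{a.e.}
\]
By (F1) and (F2), inequality \eqref{eq:allxi} holds simultaneously for all $\xi\in\Q^n$. It extends to $\R^n$ by continuity.
\end{proof}

We will reuse the last step without comment: an inequality between continuous functions of $\xi$ that holds a.e.\ for each $\xi$ holds a.e.\ for all $\xi$ at once.

Let $\Ind(F)$ be the set of points $z$ at which $|\cdot|_{F,z}$ is a norm. It is the Borel set $\{z:\inf_{\xi\in S}|\xi|_{F,z}>0\}$, where $S$ is any countable dense subset of the unit sphere. If $n=0$, then $\Ind(F)=Z$.

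\begin{defn}[\cite{ES,ERS1}]
Let $U\subset Z$ be Borel. The map $F$ is \emph{$p$-independent} on $U$ if $m(U\setminus\Ind(F))=0$. We write $\dim_pU\le N$ if $m(U\cap\Ind(F))=0$ for every Lipschitz map $F\colon Z\to\R^n$ with $n>N$.

A pair $(U,\varphi)$, with $m(U)>0$ and $\varphi\in\Nloc(Z;\R^N)$, is an \emph{$N$-dimensional $p$-weak chart} if $\varphi$ is $p$-independent on $U$ and $\dim_pU\le N$. The latter condition is called \emph{$p$-maximality}. The \emph{local norm} of the chart is $|\xi|_z=|\xi|_{\varphi,z}$.
\end{defn}

\section{Existence of $p$-weak differentials}

Let $W\subset Z$ be Borel and $\theta\colon Z\to\R^n$ Lipschitz. A Borel map $\omega\colon W\to\R^n$ is a ($p$-weak) \emph{differential} of a Lipschitz function $f$ with respect to $(W,\theta)$ if $p$-a.e.\ curve $\gamma$ satisfies
\[
(f\circ\gamma)'_t=\omega(\gamma_t)\cdot(\theta\circ\gamma)'_t\quad\text{for a.e. }t\in\gamma\inv(W).
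\]
By (F1), the values of $\omega$ on a null set do not matter. The three lemmas below show that a dimension bound yields differentials, that differentials pass to infima, and that differentials yield a dimension bound.

\begin{lemma}\label{lem:exist}
Let $\dim_pU\le N$, and let $u_1,u_2,\dots$ be $1$-Lipschitz functions on $Z$. Then almost all of $U$ is covered by countably many bounded Borel sets $W$ with the following property: for some $n\le N$ and some Lipschitz map $\theta\colon Z\to\R^n$, the functions $u_j$ have uniformly bounded differentials with respect to $(W,\theta)$.
\end{lemma}

\begin{proof}
Fix $z_0\in Z$ and consider the countably many tuples $\theta=(u_{i_1},\dots,u_{i_n})$, $n\ge0$. Almost every $z\in U$ lies in $\Ind(\theta)$ only for tuples of length at most $N$. Taking a longest tuple with $z\in\Ind(\theta)$, we find an integer $C$ such that
\[
d(z,z_0)\le C,\qquad |\xi|\le C|\xi|_{\theta,z}\ \text{ for all }\xi,\qquad z\notin\Ind((\theta,u_j))\ \text{ for all }j.
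\]
For each $\theta$ of length $n\le N$ and each $C$, let $W$ be the set of $z\in U$ with these three properties.

Fix such a $W$ and an index $j$, and put $F=(\theta,u_j)$. At a.e.\ $z\in W$ we have $|(0,1)|_{F,z}\le1$ and $|(\xi,0)|_{F,z}=|\xi|_{\theta,z}$ for all $\xi$. There the kernel of $|\cdot|_{F,z}$ is non-trivial and meets $\R^n\times\{0\}$ only at the origin. So it contains exactly one vector of the form $(\omega(z),-1)$, and
\[
|\omega(z)|\le C|(\omega(z),0)|_{F,z}=C|(0,1)|_{F,z}\le C.
\]
The map $\omega$ is Borel, since it takes a value in a compact set $K$ exactly when $\inf_{\xi\in K}|(\xi,-1)|_{F,z}=0$. Extend it by zero to the rest of $W$. Then \eqref{eq:allxi} with $\xi=(\omega(\gamma_t),-1)$, together with (F1), shows that $\omega$ is a differential of $u_j$.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $m(W)<\infty$, and let $h_1,h_2,\dots$ be uniformly Lipschitz functions having uniformly bounded differentials with respect to $(W,\theta)$. If $f=\inf_ih_i$ is finite, then $f$ has a differential with respect to $(W,\theta)$.
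\end{lemma}

\begin{proof}
Put $f_k=\min_{i\le k}h_i$. Let $\omega_k(z)$ be the value at $z$ of the differential of $h_i$, where $i$ is the least index with $h_i(z)=f_k(z)$. Two Lipschitz functions on an interval have the same derivative a.e.\ on the set where they agree, so $\omega_k$ is a differential of $f_k$.

The sequence $(\omega_k)$ is bounded in $L^2(W;\R^n)$. By weak compactness and Mazur's lemma, there are convex combinations $\tilde\omega_k$ of $\omega_k,\omega_{k+1},\dots$ that converge in $L^2$ to a Borel map $\omega$. Passing to a subsequence, we may assume that they converge a.e. The corresponding combinations $\tilde f_k$ of $f_k,f_{k+1},\dots$ are uniformly Lipschitz and converge pointwise to $f$. By (F1), $p$-a.e.\ curve $\gamma$ satisfies
\[
(\tilde f_k\circ\gamma)'_t=\tilde\omega_k(\gamma_t)\cdot(\theta\circ\gamma)'_t\longrightarrow\omega(\gamma_t)\cdot(\theta\circ\gamma)'_t\quad\text{for a.e. }t\in\gamma\inv(W).
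\]
The derivatives $(\tilde f_k\circ\gamma)'$ are uniformly bounded, and their integrals over intervals converge to those of $(f\circ\gamma)'$. Hence they converge to $(f\circ\gamma)'$ weakly$^*$ in $L^\infty$. By dominated convergence, the two limits agree a.e.\ on $\gamma\inv(W)$.
\end{proof}

\begin{lemma}\label{lem:dim}
If every Lipschitz function has a differential with respect to $(W,\theta)$, where $\theta\colon Z\to\R^n$, then $\dim_pW\le n$.
\end{lemma}

\begin{proof}
Let $F\colon Z\to\R^k$ be Lipschitz with $k>n$, and let $\omega_1,\dots,\omega_k$ be differentials of its components. Then $\sum_i\xi_i\omega_i$ is a differential of $\xi\cdot F$. Applying (M), with $G=\infty$ outside $W$, we get for a.e.\ $z\in W$
\[
|\xi|_{F,z}\le\LIP(\theta)\Big|\sum_{i=1}^k\xi_i\omega_i(z)\Big|\quad\text{for all }\xi\in\R^k.
\]
Since $k>n$, the right side vanishes for some $\xi\ne0$. Thus $z\notin\Ind(F)$.
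\end{proof}

\section{Products of charts}

Theorem \ref{thm:main} splits into two independent statements.

\begin{prop}\label{prop:sum}
If $u\in\Nloc(X)$ and $v\in\Nloc(Y)$, then $u\oplus v\in\Nloc(X\times Y)$ and \eqref{eq:sum} holds for $\mu\times\nu$-a.e.\ $(x,y)$.
\end{prop}

\begin{prop}\label{prop:dim}
If $U\subset X$ and $V\subset Y$ are Borel sets with $\dim_pU\le N$ and $\dim_pV\le M$, then $\dim_p(U\times V)\le N+M$.
\end{prop}

We first deduce the theorem and then prove the two propositions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:sum} to $u=\xi\cdot\varphi$ and $v=\zeta\cdot\psi$. This shows that $\varphi\times\psi\in\Nloc(X\times Y;\R^{N+M})$ and gives \eqref{eq:main}. When $x\in\Ind(\varphi)$ and $y\in\Ind(\psi)$, the right side of \eqref{eq:main} vanishes only for $(\xi,\zeta)=0$. So $\varphi\times\psi$ is $p$-independent on $U\times V$. Proposition \ref{prop:dim} gives $p$-maximality.
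\end{proof}

\subsection{The gradient of a sum}

The next lemma is (M) with a parameter. The exceptional set of parameters may depend on the curve, and taking an essential infimum removes this dependence.

\begin{lemma}\label{lem:parameter}
Let $u\in\Nloc(Z)$, let $(T,\lambda)$ be a $\sigma$-finite measure space, and let $G\colon Z\times T\to\R$ be measurable for the product $\sigma$-algebra, where $Z$ carries its Borel sets. Suppose that $p$-a.e.\ unit speed curve $\gamma$ satisfies
\[
|(u\circ\gamma)'_s|\le G(\gamma_s,t)\quad\text{for a.e. }(s,t).
\]
Then $|Du|(z)\le G(z,t)$ for a.e.\ $(z,t)\in\{|Du|>0\}\times T$.
\end{lemma}

\begin{proof}
Put $G_*(z)=\essinf_{t\in T}G(z,t)$. This function is Borel, because $G_*(z)<c$ exactly when $\lambda(\{t:G(z,t)<c\})>0$. By Fubini's theorem, the hypothesis gives $|(u\circ\gamma)'_s|\le G_*(\gamma_s)$ for a.e.\ $s$. Hence $|Du|\le\max\{G_*,0\}$ a.e.\ by (M). Finally, for each $z$ we have $G_*(z)\le G(z,t)$ for a.e.\ $t$.
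\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Put $w=u\oplus v$. By (P) and (F2), for $p$-a.e.\ curve $\gamma=(\alpha,\beta)$ the function $w\circ\gamma=u\circ\alpha+v\circ\beta$ is absolutely continuous, and for a.e.\ $t$
\[
|(w\circ\gamma)'_t|\le|Du|(\alpha_t)|\alpha'_t|+|Dv|(\beta_t)|\beta'_t|\le\|(|Du|(\alpha_t),|Dv|(\beta_t))\|'\,|\gamma'_t|.
\]
So $w\in\Nloc(X\times Y)$, and the inequality ``$\le$'' in \eqref{eq:sum} holds.

For the converse, put $g=|Dw|$ and fix $a,b>0$ with $\|(a,b)\|=1$. It suffices to prove that
\begin{equation}\label{eq:goal}
a|Du|(x)+b|Dv|(y)\le g(x,y)\quad\text{for a.e. }(x,y),
\end{equation}
since we can then take the supremum over a countable dense set of such pairs $(a,b)$. By (F1), there is a non-negative Borel function $\rho\in L^p(\mu\times\nu)$ such that \eqref{eq:ug} holds for $w$ along every curve with $\int_\gamma\rho<\infty$. Below, the derivative of a function of one variable is set to zero where it does not exist.

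\smallskip
\emph{Step 1: one rectangle.} Let $\alpha\colon I\to X$ and $\beta\colon J\to Y$ be unit speed curves such that $u\circ\alpha$ and $v\circ\beta$ are absolutely continuous and
\begin{equation}\label{eq:finite}
\int_I\int_J\rho(\alpha_s,\beta_t)\ud t\ud s<\infty.
\end{equation}
Fix a sign and foliate $I\times J$ by segments of direction $(a,\pm b)$. Each segment defines a unit speed curve $\tau\mapsto(\alpha_{s_0+a\tau},\beta_{t_0\pm b\tau})$ in $X\times Y$. By \eqref{eq:finite} and Fubini's theorem, $\rho$ is integrable along almost all of these curves. For these, \eqref{eq:ug} says that
\[
|a(u\circ\alpha)'_s\pm b(v\circ\beta)'_t|\le g(\alpha_s,\beta_t)
\]
at almost every point $(s,t)$ of the segment. By Fubini's theorem again, this holds a.e.\ on $I\times J$. Using both signs, we obtain
\begin{equation}\label{eq:rectangle}
a|(u\circ\alpha)'_s|+b|(v\circ\beta)'_t|\le g(\alpha_s,\beta_t)\quad\text{for a.e. }(s,t)\in I\times J.
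\end{equation}

\smallskip
\emph{Step 2: eliminating the curves.} Let $P=\{|Du|>0\}$ and $Q=\{|Dv|>0\}$. The function $r(y)=\|\rho(\cdot,y)\|_{L^p(\mu)}$ is Borel and belongs to $L^p(\nu)$. So for $p$-a.e.\ unit speed curve $\beta\colon J\to Y$ we have $\int_\beta r<\infty$, and $v\circ\beta$ is absolutely continuous. Fix such a $\beta$. By Minkowski's integral inequality,
\[
\Big\|\int_J\rho(\cdot,\beta_t)\ud t\Big\|_{L^p(\mu)}\le\int_\beta r<\infty.
\]
By (F1) and (F2), Step 1 therefore applies to $p$-a.e.\ unit speed curve $\alpha$. In view of \eqref{eq:rectangle}, we may use Lemma \ref{lem:parameter} for $u$, with $T=J$ and $G(x,t)=a\inv\big(g(x,\beta_t)-b|(v\circ\beta)'_t|\big)$. It gives
\[
a|Du|(x)+b|(v\circ\beta)'_t|\le g(x,\beta_t)\quad\text{for a.e. }(x,t)\in P\times J.
\]
This holds for $p$-a.e.\ $\beta$. So we may use Lemma \ref{lem:parameter} again, now for $v$, with $T=P$ and $G(y,x)=b\inv\big(g(x,y)-a|Du|(x)\big)$. It gives \eqref{eq:goal} on $P\times Q$.

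\smallskip
\emph{Step 3: points where one gradient vanishes.} For a.e.\ $y$ we have $\rho(\cdot,y)\in L^p(\mu)$. For such $y$ and $p$-a.e.\ unit speed curve $\alpha$, inequality \eqref{eq:ug} holds for $w$ along $s\mapsto(\alpha_s,y)$, and reads $|(u\circ\alpha)'_s|\le\|(1,0)\|\,g(\alpha_s,y)$. By (M) and the monotonicity of the norm,
\[
a|Du|(x)\le\|(a,0)\|\,g(x,y)\le g(x,y)\quad\text{for a.e. }(x,y).
\]
This proves \eqref{eq:goal} on $X\times(Y\setminus Q)$. The set $(X\setminus P)\times Y$ is handled symmetrically.
\end{proof}

\subsection{Maximality}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Let $(x_i,y_i)$ be a dense sequence in $X\times Y$, and put $u_i=d_X(x_i,\cdot)$ and $v_i=d_Y(y_i,\cdot)$. Apply Lemma \ref{lem:exist} to $U$ and $(u_i)$, and to $V$ and $(v_i)$. Almost all of $U\times V$ is covered by countably many products $U_0\times V_0$ of the resulting sets, so it suffices to treat one of them. Let $\theta\colon X\to\R^n$ and $\vartheta\colon Y\to\R^k$ be the associated maps, where $n\le N$ and $k\le M$. Let $\omega_i$ and $\eta_i$ be the uniformly bounded differentials of $u_i$ and $v_i$.

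Let $f$ be Lipschitz on $X\times Y$, and let $L$ be its Lipschitz constant for the distance $d_X+d_Y$. Put
\[
h_i(x,y)=f(x_i,y_i)+Lu_i(x)+Lv_i(y).
\]
Then $0\le h_i-f\le2L(u_i\oplus v_i)$, so $f=\inf_ih_i$. By (P), the map $(x,y)\mapsto L(\omega_i(x),\eta_i(y))$ is a differential of $h_i$ with respect to $(U_0\times V_0,\theta\times\vartheta)$. Lemma \ref{lem:inf} now provides a differential of $f$. As $f$ was arbitrary, Lemma \ref{lem:dim} gives $\dim_p(U_0\times V_0)\le n+k\le N+M$.
\end{proof}

\begin{remark}\label{rmk:monotone}
Monotonicity of $\|\cdot\|$ is not stated explicitly in \cite{ERS1}, and we used it only in Step 3. Let $\|\cdot\|$ be any norm for which \eqref{eq:metric} is a metric. Then $(U\times V,\varphi\times\psi)$ is still a chart, since this property is invariant under a bi-Lipschitz change of metric. If $N,M\ge1$, formula \eqref{eq:main} also remains true a.e.\ on $U\times V$: the upper bound and Steps 1 and 2 prove it when $\xi\ne0$ and $\zeta\ne0$, and continuity gives the rest.

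For zero-dimensional charts the formula is false without some condition on the norm. Let $X=\R$ with Lebesgue measure, let $Y$ be a point, and take $\|(a,b)\|=|a-b|+|b|/2$. Then $X\times Y$ is isometric to $\R$, so the coordinate function has gradient $1$. However, $\|(2,2)\|=1$ gives $\|(1,0)\|'\ge2$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AGS}
L.~Ambrosio, N.~Gigli and G.~Savar\'e,
\emph{Metric measure spaces with Riemannian Ricci curvature bounded from below},
Duke Math. J. \textbf{163} (2014), 1405--1490.

\bibitem{BB}
A.~Bj\"orn and J.~Bj\"orn,
\emph{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, 2011.

\bibitem{che99}
J.~Cheeger,
\emph{Differentiability of Lipschitz functions on metric measure spaces},
Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem{ERS1}
S.~Eriksson-Bique, T.~Rajala and E.~Soultanis,
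\emph{Tensorization of $p$-weak differentiable structures},
arXiv:2206.05046 (2022). Numbering refers to the arXiv version.

\bibitem{ERS2}
S.~Eriksson-Bique, T.~Rajala and E.~Soultanis,
\emph{Tensorization of quasi-Hilbertian Sobolev spaces},
Rev. Mat. Iberoam. \textbf{40} (2024), 565--580. Numbering refers to arXiv:2209.03040.

\bibitem{ES}
S.~Eriksson-Bique and E.~Soultanis,
\emph{Curvewise characterizations of minimal upper gradients and the construction of a Sobolev differential},
Anal. PDE \textbf{17} (2024), 455--498; arXiv:2102.08097.

\bibitem{HKST}
J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T.~Tyson,
\emph{Sobolev spaces on metric measure spaces: an approach based on upper gradients},
New Mathematical Monographs 27, Cambridge University Press, 2015.

\bibitem{keith}
S.~Keith,
\emph{A differentiable structure for metric measure spaces},
Adv. Math. \textbf{183} (2004), 271--315.

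\end{thebibliography}

\end{document}
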